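\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\mathrm{d}}
\newcommand{\intc}{\int_\Gamma}
\newcommand{\at}{\mathfrak{a}}
\DeclareMathOperator{\Graph}{Graph}

\title[The reduced Dirac structure of General Relativity]
{The reduced Dirac structure of General Relativity at a corner:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given that the corner structure of four-dimensional
Palatini--Cartan gravity, reduced by the kernel of its one-forms, is a Dirac
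structure and the graph of a Poisson bivector field. The proof rests on one
integration by parts and on the Jacobi identity for commutators of differential
operators. The result is a corrected form of the main theorem of Cattaneo,
Fila-Robattino and Tecchiolli. The kernel is not involutive, so the quotient has
two fewer field components than the gauge-fixed space on which their theorem is
stated. After gauge fixing one still obtains a maximally isotropic graph, but an
example on the flat torus shows that their bivector violates the Jacobi identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gauge theory assigns to the boundary of spacetime a symplectic manifold with
constraints. If the boundary has a boundary $\Gamma$ of its own, the constraints
generate gauge transformations only up to one-forms supported on this corner, and
these one-forms are expected to define a Poisson manifold. For theories with a
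local momentum map, such a Poisson manifold was constructed by Riello and
Schiavina \cite{RS}.

The boundary constraints of four-dimensional Palatini--Cartan (PC) gravity were
described in \cite{CCS}. From their BFV extension, Canepa and Cattaneo \cite{CC}
obtained a Poisson structure up to homotopy at the corner. After freezing the
transversal diffeomorphisms they found a strict one, on a Poisson submanifold of
the dual of the sections of an Atiyah algebroid. The same algebra of Lorentz
transformations and tangential diffeomorphisms appears in the covariant phase
space approach \cite{FGP}, where transversal diffeomorphisms are known to have
non-integrable charges \cite{FOPS}.

Cattaneo, Fila-Robattino and Tecchiolli \cite{CFT} proposed to keep all the
constraints, to collect their vector fields and corner one-forms in a
distribution $D\subset T\oplus T^*$, and to reduce by the common kernel $K$ of the
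one-forms. Their main result \cite[Theorem 5.29]{CFT} says that the outcome is a
Dirac structure, equal to the graph of a Poisson bivector field. Their argument
computes the pairings and the Dorfman brackets of ten pairs of generators, fixes
representatives in the quotient, and tests an explicit bivector on each family of
generators. We know of no other proof; in \cite{An} the theorem is taken as input.

Here we replace these computations with one observation. Every metric derivation
$A$ of the Minkowski bundle, covering a vector field $\zeta$ on $\Gamma$, has a
charge
\[
  Q_A=\intc \tfrac12e^2\,(A-\nabla^\omega_\zeta).
\]
These charges are coordinates on the quotient by $K$, and their brackets are
$Q_{[A,A']}$. The reduced structure is therefore of Lie--Poisson type. No
representatives, transversal jets or Bianchi identities are needed, and neither
is the involutivity of the unreduced distribution.

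We stress that \emph{we do not prove \cite[Theorem 5.29]{CFT} as printed, because
in that form it is false}. In \cite{CFT} the quotient by $K$ is identified with a
gauge-fixed space with coordinates $E=\frac12e^2$ and $\Omega=e(\omega-\omega_0)$.
This presupposes that $K$ is involutive, which it is not: two of the four
components of $\Omega$ can be changed at will by moving along $K$. The quotient
and the gauge-fixed space are thus different, and we settle the statement for both.
\begin{enumerate}[label=(\roman*)]
\item On the quotient, the reduced distribution is a Dirac structure and the graph
of an explicit Poisson bivector field (Theorem \ref{thm:main}). The transversal
generators do not descend to this space.
\item On any gauge slice, the four families of generators span a maximally
isotropic graph (Proposition \ref{prop:slice}). In the gauge of \cite{CFT},
however, they do not span a Dirac structure, and the bivector displayed there is
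not Poisson (Theorem \ref{thm:counter}).
\end{enumerate}
The Poisson manifold in (i) is the one already found in \cite{CC}. What is new is
that it results from reducing the full theory, with no generator frozen by hand.
The distributions $D$ and $K$, and the use of a single parameter $\mu$ for all
diffeomorphisms, are taken from \cite{CFT}. We use none of the results of that paper.

\subsection*{Structure of the paper}
Section \ref{sec:gb} recalls the standard facts on Dirac structures that we need.
Section \ref{sec:pc} defines the corner structure of PC gravity, computes its
reduction and proves the main theorem. Section \ref{sec:slice}, which is not
needed for that proof, treats the gauge-fixed description and contains the
counterexample.

\section{Geometrical background}\label{sec:gb}

\subsection{Dirac structures}
Our manifolds are Fr\'echet manifolds of smooth sections. As in \cite{CFT},
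covectors are given by integration against smooth test fields, and $\delta$ is
the de Rham differential on the space of fields. The bundle $T\oplus T^*$ carries
the pairing and the Dorfman bracket
\[
 \langle X+\alpha,Y+\beta\rangle=\alpha(Y)+\beta(X),\qquad
 [X+\alpha,Y+\beta]=[X,Y]+\mathrm L_X\beta-\iota_Y\delta\alpha .
\]
A \emph{Dirac structure} is a subbundle that equals its orthogonal and whose
sections are closed under the bracket. The graph of a bivector $\pi$ consists of
the elements $\pi^\sharp\alpha+\alpha$, with $\pi^\sharp\alpha=\pi(\,\cdot\,,\alpha)$.
It is Dirac exactly when $\pi$ is Poisson \cite{Co}.

\begin{definition}[Forward image, see \cite{BR}]\label{def:red}
Let $p\colon F\to P$ be a surjective submersion and let $D\subset TF\oplus T^*F$.
The \emph{reduction} of $D$ at $\varphi\in F$ is
\[
 p_!D_\varphi=\{\,p_*X+\beta \mid \beta\in T^*_{p(\varphi)}P,\ X+p^*\beta\in D_\varphi\,\}.
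\]
\end{definition}
When $D$ is spanned by projectable sections, this is the span of their
projections, which is the prescription of \cite{CFT}.

\subsection{Lie--Poisson structures}
Let $\at$ be a Lie algebra and $\at^\vee$ a vector space paired
non-degenerately with it. Let $P\subset\at^\vee$ be a submanifold. We take its
covectors to be the restrictions of elements of $\at$, so that one-forms are
represented by smooth maps $P\to\at$. The following fact is classical; we include
the proof because $P$ will be infinite-dimensional.

\begin{lemma}\label{lem:LP}
Suppose that for all $q\in P$ and $A\in\at$ the functional
$\langle q,[\,\cdot\,,A]\rangle$ is given by a vector $\pi_q^\sharp A\in T_qP$,
smooth in $(q,A)$. Then $\pi_q(A,A')=\langle q,[A,A']\rangle$ is a bivector on
$P$ whose graph is a Dirac structure.
\end{lemma}

\begin{proof}
Since $\pi_q(A,A')=\langle\pi^\sharp_qA',A\rangle$ is skew, it depends only on
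the restrictions of $A$ and $A'$ to $T_qP$, and its graph is isotropic. If $Z+A$
is orthogonal to the graph, then $Z-\pi^\sharp A$ is annihilated by all of $\at$,
so it vanishes.

Let $A,A'\colon P\to\at$ be one-forms, and put $X=\pi^\sharp A$,
$X'=\pi^\sharp A'$ and $C=[A',A]+X(A')-X'(A)$. For constant $G\in\at$, the Jacobi
identity gives
\[
 \langle[X,X'],G\rangle
 =\bigl\langle q,\,[[G,A'],A]-[[G,A],A']+[G,X(A')-X'(A)]\bigr\rangle
 =\langle q,[G,C]\rangle .
\]
For a tangent vector $Z$ we have
\begin{align*}
 (\mathrm L_XA')(Z)&=\langle Z,X(A')+[A',A]\rangle+\langle q,[A',Z(A)]\rangle,\\
 \delta A(X',Z)&=\langle Z,X'(A)\rangle+\langle q,[A',Z(A)]\rangle .
\end{align*}
Hence $[X+A,X'+A']=\pi^\sharp C+C$.
\end{proof}

\section{PC gravity on manifolds with corners}\label{sec:pc}

\subsection{The corner structure}
Let $\Gamma$ be a closed oriented surface and $\mathcal V\to\Gamma$ an oriented
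vector bundle of rank four with a Lorentzian metric $(\cdot,\cdot)$. We write
$\Omega^{i,j}=\Omega^i(\Gamma,\wedge^j\mathcal V)$ and omit wedge symbols. Form
parts and $\wedge\mathcal V$ parts are multiplied separately, so exchanging
elements of $\Omega^{i,j}$ and $\Omega^{k,l}$ gives the sign $(-1)^{ik+jl}$. The
Leibniz rules for $\de_\omega$ and $\iota_\zeta$ involve only the form degree. We
identify $\wedge^2\mathcal V$ with $\mathfrak{so}(\mathcal V)$ by
$[uu',z]=(u',z)u-(u,z)u'$. It acts on $\wedge\mathcal V$ by derivations, and
trivially on $\wedge^4\mathcal V\simeq\Gamma\times\mathbb R$.

\begin{definition}
The space of \emph{pre-corner fields} $\tilde F_\Gamma$ consists of the pairs
$(e,\omega)$, where $e\in\Omega^{1,1}$ induces a non-degenerate metric on
$\Gamma$ and $\omega$ is a metric connection on $\mathcal V$. The space of
\emph{corner fields} $F_\Gamma\subset\tilde F_\Gamma$ is defined by
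$\de_\omega e=0$. We set $E=\frac12e^2$, $W=e(T\Gamma)$ and $N=W^\perp$, so that
$\mathcal V=W\oplus N$.
\end{definition}

\begin{lemma}\label{lem:lin}
The map $\Omega^{1,2}\to\Omega^{2,3}\oplus\Omega^{2,1}$, $w\mapsto(ew,[w,e])$, is
fibrewise surjective.
\end{lemma}

\begin{proof}
At a point, write $e=\theta^1u_1+\theta^2u_2$ with $u_1,u_2$ orthogonal and
non-null. The map $w\mapsto ew$ is onto because
$\wedge^3\mathcal V=W\wedge(\wedge^2\mathcal V)$. Its kernel contains
$\theta^1u_1u_2$, $\theta^2u_1u_2$ and $\theta^2nu_1$ for $n\in N$. The map
$[\,\cdot\,,e]$ sends these to non-zero multiples of $\theta^1\theta^2u_1$,
$\theta^1\theta^2u_2$ and $\theta^1\theta^2n$.
\end{proof}

Since $\de_{\omega+v}e=\de_\omega e+[v,e]$, the space $F_\Gamma$ is an affine
bundle over the space of coframes. Moreover, by adding some $v$ with $ev=0$ to
the connection component, we can move any point of $\tilde F_\Gamma$ into
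$F_\Gamma$, and make any vector at a point of $F_\Gamma$ tangent to $F_\Gamma$.

\begin{definition}\label{def:D}
For $a=(c,\mu)\in\Omega^{0,2}\oplus\Omega^{0,1}$, let
\begin{equation}\label{eq:alpha}
 \alpha_a=\intc c\,e\,\delta e+\mu\,e\,\delta\omega ,
\end{equation}
and let $X_a$ denote any vector $X$ tangent to $F_\Gamma$ with
\begin{equation}\label{eq:X}
 X_e=[c,e]+\de_\omega\mu,\qquad eX_\omega=-e\,\de_\omega c+\mu F_\omega .
\end{equation}
The \emph{corner structure} $D\subset(T\oplus T^*)F_\Gamma$ consists of all the
elements $X_a+\alpha_a$. Its \emph{kernel} is the common kernel of the $\alpha_a$,
\[
 K=\{\,Y\in T\tilde F_\Gamma\mid eY_e=0,\ eY_\omega=0\,\}.
\]
\end{definition}

By Lemma \ref{lem:lin}, $X_a$ exists for every $a$. Any two choices differ by an
element of $K$, and the choice will never matter.

\begin{remark}
These are the data produced by the boundary constraints. Let
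$\partial\Sigma=\Gamma$ and $\phi_a=\int_\Sigma\mu eF_\omega-ce\,\de_\omega e$,
with vanishing cosmological constant as in \cite[Section 5]{CFT}. If
$\de_\omega e=0$ and $X$ satisfies \eqref{eq:X} on $\Sigma$, Stokes' theorem gives
\[
 \delta\phi_a=\int_\Sigma e\,(X_e\,\delta\omega-\delta e\,X_\omega)-\alpha_a .
\]
In \cite{CFT}, $e$ is completed to a frame by sections $e_m$ and $\epsilon_n$. Up
to the signs due to odd parameters, the four families
$\mathcal J_c,\mathcal E_\zeta,\mathcal K_\eta,\mathcal F_\lambda$ used there are
the $\alpha_a$ with
\[
 a=(c,0),\quad(-\iota_\zeta(\omega-\omega_0),\iota_\zeta e),\quad
 (-\eta(\omega-\omega_0)_m,\eta e_m),\quad(0,\lambda\epsilon_n),
\]
and these span all values of $a$. On shell their vector fields take the form
\eqref{eq:X}, as in \cite[Section 6]{CFT}. The transversal components and jets
of the fields enter only through this parametrization. They are directions of the
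kernel, which the reduction removes, so we have left them out from the start.
\end{remark}

\begin{lemma}\label{lem:pair}
On $F_\Gamma$ we have $\alpha_a(X_{a'})=B(a,a')$, where
\begin{equation}\label{eq:B}
 B(a,a')=\intc E[c,c']+\mu'e\,\de_\omega c-\mu e\,\de_\omega c'+\mu\mu'F_\omega .
\end{equation}
In particular, $D$ is isotropic.
\end{lemma}

\begin{proof}
Inserting \eqref{eq:X} in \eqref{eq:alpha} gives
$\intc c[c',E]+ce\,\de_\omega\mu'-\mu e\,\de_\omega c'+\mu\mu'F_\omega$. Now
$c[c',E]=E[c,c']$, and $\de(ce\mu')=\mu'e\,\de_\omega c-ce\,\de_\omega\mu'$
because $\de_\omega e=0$. The resulting expression \eqref{eq:B} is skew.
\end{proof}

\subsection{The corner charges}
Let $\at$ be the Lie algebra of metric derivations of $\mathcal V$, that is, of
sections of its Atiyah algebroid, with the commutator as bracket. For any metric
connection $\omega$, each $A\in\at$ is uniquely of the form
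$A=\nabla^\omega_\zeta+c$ with $\zeta\in\mathfrak X(\Gamma)$ and
$c\in\Omega^{0,2}$, and $\zeta$ does not depend on $\omega$. We define
\[
 Q_A(e,\omega)=\intc E\,(A-\nabla^\omega_\zeta),\qquad
 a(A)=(A-\nabla^\omega_\zeta,\ \iota_\zeta e).
\]

\begin{lemma}\label{lem:Q}
On $\tilde F_\Gamma$ we have $\delta Q_A=\alpha_{a(A)}$ and
$Q_{[A,A']}=B(a(A),a(A'))$.
\end{lemma}

\begin{proof}
Write $a(A)=(c,\mu)$ and $a(A')=(c',\mu')$. For $w\in\Omega^{1,2}$ the
three-form $Ew$ vanishes. Contracting it with $\zeta$ gives
\begin{equation}\label{eq:contr}
 E\,\iota_\zeta w=-\mu\,e\,w .
\end{equation}
Hence $\delta Q_A=\intc c\,\delta E-E\,\iota_\zeta\delta\omega=\alpha_{a(A)}$.
By the definition of curvature,
\[
 [A,A']-\nabla^\omega_{[\zeta,\zeta']}
 =[c,c']-\iota_{\zeta'}\de_\omega c+\iota_\zeta\de_\omega c'+F_\omega(\zeta,\zeta').
\]
Multiply by $E$ and apply \eqref{eq:contr} to the two middle terms. For the last
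term, $E\,F_\omega(\zeta,\zeta')=E(\zeta,\zeta')F_\omega=\mu\mu'F_\omega$, since
$\wedge^2T^*\Gamma$ has rank one. This is the integrand of \eqref{eq:B}.
\end{proof}

\subsection{The reduced space of corner fields}
Fix a reference connection $\omega_0$ and put $\Omega=e(\omega-\omega_0)$. For
$A=\nabla^{\omega_0}_\zeta+c$, equation \eqref{eq:contr} gives
\[
 Q_A=\intc cE+m(\zeta),\qquad m(\zeta)\coloneqq\iota_\zeta e\;\Omega .
\]
The charges are thus the components of the map
\[
 p\colon\tilde F_\Gamma\longrightarrow
 \at^\vee\coloneqq\Omega^{2,2}\oplus\Omega^2(\Gamma,T^*\Gamma),\qquad
 p(e,\omega)=(E,m).
\]
Let $P_\Gamma$ be its image. Pointwise, $e\mapsto E$ is a submersion into the
five-dimensional cone of non-zero decomposable bivectors. For fixed $e$, the
affine map $\omega\mapsto m$ is onto, by Lemma \ref{lem:lin} and the injectivity
of $e$. So $P_\Gamma$ is a submanifold of $\at^\vee$, on which $E$ ranges over an
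open set of decomposable fields and $m$ is free, and $p$ is a submersion onto it.

As in \cite{CFT}, we first divide $\tilde F_\Gamma$ by $K$ and then impose the
torsion constraint. Two points are \emph{$K$-equivalent} if they are joined by a
path tangent to $K$. All paths are piecewise smooth.

\begin{proposition}\label{prop:quot}
The $K$-equivalence classes are the path components of the fibres of $p$. The
restriction $p\colon F_\Gamma\to P_\Gamma$ is still a surjective submersion.
\end{proposition}

\begin{proof}
Since $\delta Q_A=\alpha_{a(A)}$ vanishes on $K$, the map $p$ is constant on each
class. The second assertion then follows from the observation after
Lemma \ref{lem:lin}.

Conversely, let $(e_t,\omega_t)$ be a path in a fibre, from $(e,\omega)$ to
$(e',\omega')$. As $e_t\dot e_t=\dot E=0$, the path $(e_t,\omega)$ is tangent to
$K$. We may therefore assume $e'=e$. Then $w=\omega'-\omega$ satisfies
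$\iota_\zeta e\,(ew)=0$ for all $\zeta$. A trivector annihilated by the plane $W$
is divisible by its bivector, so $ew=e^2r$ for a section $r$ of $N$. Thus
$w=v+er$ with $ev=0$. The segment $(e,\omega+tv)$ is tangent to $K$, so we may
also assume $v=0$.

Choose a complex structure $J$ on $\Gamma$. The coframes $e\circ\exp(tJ)$ all have
the same $E$, because $\det\exp(tJ)=1$, and they reach $e\circ J$ after a quarter
turn. Differentiating at $t=0$ gives $(e\circ J)\,e=0$. Each of the three moves
\begin{equation}\label{eq:moves}
 (e,\omega)\longrightarrow(e\circ J,\omega)\longrightarrow
 (e\circ J,\omega+er)\longrightarrow(e,\omega+er)
\end{equation}
is therefore tangent to $K$.
\end{proof}

\begin{remark}
Two coframes with the same $E$ differ by a section of $\mathrm{SL}(T\Gamma)$, and
the components of a fibre of $p$ correspond to the homotopy classes of such
sections. On the sphere there is only one. In general we follow \cite{CFT} in
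identifying all coframes with the same $E$, so that $P_\Gamma$ is the
\emph{reduced space of corner fields}. Keeping the components apart would give a
space locally diffeomorphic to $P_\Gamma$, to which the theorem below lifts.
\end{remark}

\subsection{The Poisson structure on the reduced space}

\begin{theorem}\label{thm:main}
The reduction of $D$ along $p\colon F_\Gamma\to P_\Gamma$ is a Dirac structure.
More precisely, $p_!D_\varphi=\Graph(\pi)_{p(\varphi)}$ for every
$\varphi\in F_\Gamma$, where $\pi_q(A,A')=\langle q,[A,A']\rangle$ is a Poisson
bivector field on $P_\Gamma$. On the covectors $\intc c\,\delta E+\delta m(\zeta)$
and $\intc c'\,\delta E+\delta m(\zeta')$, its value is
\begin{equation}\label{eq:pi}
 \intc E\Bigl([c,c']+\iota_\zeta\de_{\omega_0}c'-\iota_{\zeta'}\de_{\omega_0}c
 +F_{\omega_0}(\zeta,\zeta')\Bigr)+m([\zeta,\zeta']).
\end{equation}
\end{theorem}

\begin{proof}
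Let $\varphi=(e,\omega)$ and $q=p(\varphi)$. By Lemma \ref{lem:Q} we have
$p^*A=\alpha_{a(A)}$ for $A\in\at$. Lemmas \ref{lem:pair} and \ref{lem:Q} then
give, for all $G\in\at$,
\[
 \langle p_*X_{a(A)},G\rangle=\alpha_{a(G)}(X_{a(A)})=B(a(G),a(A))=\langle q,[G,A]\rangle .
\]
So $\pi^\sharp_qA=p_*X_{a(A)}$ is tangent to $P_\Gamma$, and
$\Graph(\pi)_q\subset p_!D_\varphi$. Expanding the commutator with respect to
$\omega_0$ gives \eqref{eq:pi}, which shows that $\pi_q^\sharp A$ is a bilinear
differential expression in $(q,A)$, hence smooth. By Lemma \ref{lem:LP},
$\Graph(\pi)$ is Dirac and $\pi$ is Poisson.

For the opposite inclusion, let $X+p^*\beta\in D_\varphi$. By isotropy it is
orthogonal to every $X_{a(A)}+p^*A$. This says that $p_*X+\beta$ is orthogonal to
$\Graph(\pi)_q$, so it belongs to $\Graph(\pi)_q$.
\end{proof}

\begin{remark}
The bivector \eqref{eq:pi} is linear in $(E,m)$. Like every Poisson bivector, it
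defines a BF$^2$V action on $T^*[1]P_\Gamma$. By Lemma \ref{lem:Q} this action is
$\frac12B(a,a)$ with $a$ odd and $\mu=\iota_\zeta e$. Up to sign conventions, it
is the $BF$-like expression
$\intc\frac12E[c,c]+\mu e\,\de_\omega c+\frac12\mu^2F_\omega$ of
\cite[Section 6]{CFT}, restricted to tangential $\mu$.
\end{remark}

\section{The gauge-fixed corner structure}\label{sec:slice}

The moves \eqref{eq:moves} fix $e$ and change $\Omega$ by $2Er$, where $r$ is an
arbitrary section of $N$. Hence $\Omega$ is not a function on the quotient.
Infinitesimally, for a fixed section $r$ of $\mathcal V$, the vector fields
$(e\circ J,0)$ and $(0,(e\circ J)r)$ lie in $K$, while their commutator $(0,-er)$
does not unless $Er=0$. So $K$ is not involutive, contrary to
\cite[Proposition 5.9]{CFT}. One can still keep all of $\Omega$ by imposing gauge
conditions, and this is the setting of \cite[Theorem 5.29]{CFT}. We now determine
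which of its assertions hold there.

\subsection{Maximality}
A \emph{slice} is a submanifold $S\subset F_\Gamma$ along which
$T\tilde F_\Gamma=TS\oplus K$. A vector $Y\in TS$ is determined by
$(eY_e,eY_\omega)$. The covectors on $S$ are the pairings of these two components
with test fields, that is, the $\alpha_a$. Let $Y_a$ be the component of $X_a$
in $TS$.

\begin{proposition}\label{prop:slice}
On any slice, $D_S=\{Y_a+\alpha_a\}$ is maximally isotropic and is the graph of
the bivector $\pi_S(\alpha_a,\alpha_{a'})=B(a,a')$. Moreover, $p_*\pi_S=\pi$.
\end{proposition}

\begin{proof}
The $\alpha_a$ vanish on $K$, so $\alpha_a(Y_{a'})=B(a,a')$ by
Lemma \ref{lem:pair}. As $B$ is skew, it depends only on the restrictions of
$\alpha_a$ and $\alpha_{a'}$ to $S$, and $\pi_S^\sharp\alpha_a=Y_a$. If
$Z+\alpha_a$ is orthogonal to $D_S$, then $Z-Y_a\in TS\cap K=0$. The last
assertion is Lemma \ref{lem:Q}.
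\end{proof}

\subsection{Failure of involutivity}
The gauge of \cite[Theorems 5.16 and 5.19, Remark 5.17]{CFT} uses a reference
coframe $e^0$, a fixed section $\epsilon_n$ of $\mathcal V$, and the unit section
$\epsilon_m$ orthogonal to $e$ and $\epsilon_n$. It requires
\begin{equation}\label{eq:gauge}
 e=fe^0+\beta\,\epsilon_m+\beta'\epsilon_n,\qquad
 \omega-\omega_0=er+b\,\epsilon_m\epsilon_n ,
\end{equation}
for a function $f$, one-forms $\beta,\beta',b$ and a section $r$ of $N$. Put
$E_c=\intc cE$ and $\Omega_\mu=\intc\mu\Omega$. Up to signs, which will play no
role, the bivector of \cite[Theorem 5.29]{CFT} gives
\begin{equation}\label{eq:their}
\begin{split}
 \{\Omega_\mu,E_c\}&=\intc\mu\bigl(e\,\de_{\omega_0}c+[\Omega,c]\bigr),\\
 \{\Omega_\mu,\Omega_\nu\}&=\intc\mu\nu\bigl(F_\omega-\de_\omega(\omega-\omega_0)-[e,\omega-\omega_0]r\bigr).
\end{split}
\end{equation}
That bivector also has terms containing a derivative along a transversal field.
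As in \cite[Appendix B.2]{CFT}, such derivatives pair trivially with $\delta E$
and $\delta\Omega$.

Let $\Gamma$ be the torus with angular coordinates $x,y$. Let $\mathcal V$ be
trivial, with orthonormal basis $u_0,\dots,u_3$ and $u_0$ timelike, and let
$\omega_0$ be the trivial connection. Take $e^0=u_1\de x+u_2\de y$ and
$\epsilon_n=u_0$. The point $\varphi_0=(e^0,\omega_0)$ is a flat corner in a flat
spacetime, and there $\epsilon_m=u_3$.

\begin{theorem}\label{thm:counter}
For these data the following hold.
\begin{enumerate}[label=(\alph*)]
\item The bracket \eqref{eq:their} violates the Jacobi identity at $\varphi_0$.
\item Let $S\subset F_\Gamma$ be any submanifold through $\varphi_0$ on which
\eqref{eq:gauge} holds. No Dirac structure on $S$ contains, for every $a$, a
section $Y_a+\alpha_a$ with $Y_a-X_a\in K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $h=\sin x\sin y$ and choose the field-independent parameters
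\[
 \mu=\sin y\;u_1,\qquad \nu=\cos x\;u_0,\qquad c=(\partial_xh\;u_1+\partial_yh\;u_2)\,u_3 .
\]
Since $\partial_x^2h=\partial_y^2h=-h$, they satisfy
\begin{equation}\label{eq:test}
 e^0\,\de\mu=0,\qquad [c,e^0]=-u_3\,\de h,\qquad e^0\,\de c=-(e^0)^2hu_3,
\end{equation}
and
\[
 I\coloneqq\intc\mu\,\de\nu\,\de c=\intc\sin^2\!x\,\sin^2\!y\;\de x\,\de y\;u_1u_0u_2u_3\neq0 .
\]

(a) We evaluate at $\varphi_0$ the three terms of the Jacobiator of $\Omega_\mu$,
$\Omega_\nu$ and $E_c$. Because $\omega_0$ is flat,
$F_\omega-\de_\omega(\omega-\omega_0)=-\frac12[\omega-\omega_0,\omega-\omega_0]$.
So the second line of \eqref{eq:their} vanishes to second order at $\varphi_0$,
for all test fields, and $\{E_c,\{\Omega_\mu,\Omega_\nu\}\}=0$.

Integrating the first line by parts, we see that the Hamiltonian vector of
$\Omega_\mu$ at $\varphi_0$ has components
$(\delta E,\delta\Omega)=(\pm e^0\de\mu,0)=0$. Hence
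$\{\Omega_\mu,\{\Omega_\nu,E_c\}\}=0$.

Likewise, the Hamiltonian vector of $\Omega_\nu$ is $(\pm e^0\de\nu,0)$. Up to
sign it is the velocity of the curve $(e^0+t\,\de\nu,\omega_0)$, which is flat,
torsion-free and satisfies \eqref{eq:gauge}. Along this curve
$\{\Omega_\mu,E_c\}=\intc\mu(e^0+t\,\de\nu)\de c$. The remaining term, and hence
the Jacobiator, is $\pm I$.

(b) Suppose that such a Dirac structure exists, and let $s_i=Y_i+\alpha_i$ be its
sections for $a_1=(0,\mu)$, $a_2=(0,\nu)$ and $a_3=(c,0)$. By
Lemma \ref{lem:pair}, $\alpha_i(Y_j)=B(a_i,a_j)$ on $S$. Cartan's formulas and
the skew-symmetry of $B$ give
\begin{equation}\label{eq:T}
 0=-\langle[s_1,s_2],s_3\rangle
 =\sum_{\mathrm{cyclic}}\Bigl(Y_1\bigl(B(a_2,a_3)\bigr)+\delta\alpha_1(Y_2,Y_3)\Bigr).
\end{equation}
By \eqref{eq:gauge}, a vector tangent to $S$ at $\varphi_0$ has the form
\[
 (\dot fe^0+\dot\beta u_3+\dot\beta'u_0,\ \ e^0\dot r+\dot b\,u_3u_0),\qquad
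 \dot r\in\operatorname{span}(u_0,u_3).
\]
Multiplying by $e^0$ shows that such a vector lies in $K$ only if it is zero. So
$Y_i(\varphi_0)$ is the unique vector of this form congruent to $X_{a_i}$ modulo
$K$. By \eqref{eq:X} and \eqref{eq:test},
\[
 Y_1=0,\qquad Y_2=(\de\nu,0),\qquad Y_3=(-u_3\,\de h,\,w),\qquad\text{where } w=e^0hu_3 .
\]
We have $B(a_3,a_1)=\intc\mu e\,\de_\omega c$ and
$B(a_1,a_2)=\intc\mu\nu F_\omega$. The three terms of \eqref{eq:T} that do not
contain $Y_1$ are therefore
\[
 Y_2\bigl(B(a_3,a_1)\bigr)=I,\qquad
 Y_3\bigl(B(a_1,a_2)\bigr)=\intc\mu\nu\,\de w,\qquad
 \delta\alpha_1(Y_2,Y_3)=\intc\mu\,\de\nu\,w .
\]
The last two add up to $-\intc\de\mu\,\nu w$, which vanishes because
$e^0\de\mu=0$. Thus \eqref{eq:T} reads $0=I$, a contradiction.
\end{proof}

\begin{remark}
The vectors $Y_1,Y_2,Y_3$ satisfy the linearized torsion constraint, so the
failure is not caused by leaving the constraint surface. Part (b) makes no use of
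\eqref{eq:their}, so it is not caused by a misprint in the bivector either. The
step that breaks down is \cite[Proposition 5.28]{CFT}, where involutivity is
carried over from the unreduced generators. Making them tangent to a slice
changes them by elements of $K$. This preserves their pairings but not the
closure of their brackets.
\end{remark}

\section{Conclusion and outlook}

Reducing the corner structure of PC gravity by its kernel gives the graph of the
Lie--Poisson bivector \eqref{eq:pi}. No Hamiltonian functional is lost in this
reduction: a functional on $\tilde F_\Gamma$ whose differential is everywhere of
the form $\alpha_a$ is constant along $K$, so by Proposition \ref{prop:quot} it
is locally a function of $(E,m)$.

The two remaining components of $\Omega$, which are paired with transversal
diffeomorphisms, can be retained on a slice. In the gauge \eqref{eq:gauge} this
costs the Jacobi identity. We have not decided whether some other, possibly
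non-local, slice carries a Poisson structure. It would also be interesting to
compare the Jacobiator found here with the homotopy Poisson structure of \cite{CC}.

\end{document}
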